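\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\Dm}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sos}{\mathrm{SOS}}
\newcommand{\pos}{\mathrm{Pos}}

\begin{document}
\title{On Path-Complete Lyapunov Functions:\\ Exact Comparison in Every Degree Above Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when one Path-Complete stability criterion is at least as conservative as another on all linear switching systems. Philippe, Athanasopoulos, Angeli and Jungers gave a linear program whose feasibility is sufficient for this. We give a larger linear program, still of polynomial size, and prove that its feasibility is \emph{necessary and sufficient} when the Lyapunov functions are sums of squares, or positive forms, of any fixed even degree at least four. The ordering of graphs is thus decidable in polynomial time, and it is the same in all these degrees. For quadratic functions our condition is sufficient and strictly more general than the earlier one, but it is not necessary. A second version of the program characterizes the ordering on invertible matrices. It detects every comparison that can be proved by sums and by compositions with the dynamics and their inverses.
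\end{abstract}

\begin{IEEEkeywords}
Path-Complete methods, conservativeness, sums of squares, linear programming, switching systems.
\end{IEEEkeywords}

\section{Introduction}

Consider the discrete-time linear switching system
\begin{equation}\label{eq:sys}
x(t+1)=A_{\sigma(t)}x(t),\qquad \sigma(t)\in\{1,\dots,M\},
\end{equation}
given by a set of matrices $\A=\{A_1,\dots,A_M\}$. Many certificates for its stability under arbitrary switching are \emph{Path-Complete Lyapunov functions} \cite{AJPR}. Such a certificate has two ingredients. One is a labeled graph $\G$, whose edges prescribe inequalities between functions placed at its nodes. The other is a \emph{template} from which these functions are drawn, most often quadratic forms or sums of squares of a given degree \cite{PJ08}. Since many graphs are available, one wants to know when a graph $\G'$ succeeds on every system on which $\G$ succeeds. This problem was raised in \cite{AJPR}.

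Philippe, Athanasopoulos, Angeli and Jungers \cite[Theorem IV.4]{PAAJ} showed that a linear program decides whether fixed conic combinations of the functions on $\G$ always solve the inequalities of $\G'$. This is only a sufficient condition. They also observed that composing the functions with the matrices and their inverses proves further comparisons, and left open when this is possible \cite[Section IV-B]{PAAJ}.

Later characterizations quantify over whole families of templates and over nonlinear dynamics. The ordering for all templates is graph simulation \cite{PJ19}. The ordering for all templates closed under minimum, under maximum, or under addition is simulation by a suitable lifted graph \cite{DDJ22a,DDJ22b,DDJ23}. When such a condition fails, it does not follow that a linear system separates the two graphs for the template one actually uses. Indeed, Jongeneel and Jungers \cite{JJ} point out that the sum lift does not characterize the quadratic ordering, and they refute a characterization by the composition lift conjectured in \cite{Deb}. We are not aware of an earlier exact test for sums of squares, or positive forms, of a given degree. We therefore address two questions.

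\textbf{Q1:} \emph{For linear systems and a fixed polynomial template, can the ordering of two graphs be decided exactly?}

Theorem \ref{thm:main} shows that a linear program of polynomial size decides it, for all pairs of graphs and every even degree $2d\geq4$. When the program is infeasible, we construct a linear system that has a sum-of-squares certificate on $\G$ and no certificate by positive forms of the same degree on $\G'$.

\textbf{Q2:} \emph{Is there a single finite test that covers sums and compositions of unbounded depth?}

The same theorem provides one, as we explain in Section \ref{sec:disc}. Section \ref{sec:prel} fixes notation. Section \ref{sec:comp} states the theorem and proves sufficiency, and Section \ref{sec:nec} proves necessity.

\begin{remark}
We do not characterize the quadratic ordering. In degree two we prove sufficiency only, and Example \ref{ex:db} shows that necessity is false there.
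\end{remark}

\section{Preliminaries}\label{sec:prel}

A graph $\G=(S,E)$ has edges $f=(s,s',\sigma)$ with labels $\sigma\in\{1,\dots,M\}$. Paths may repeat nodes and edges. The graph is \emph{Path-Complete} if every finite word labels a path. For $w=\sigma_1\cdots\sigma_k$ we put $A_w=A_{\sigma_k}\cdots A_{\sigma_1}$.

Let $E_\sigma$ be the set of edges labeled $\sigma$. As in \cite{PAAJ}, the matrices $\Sm^\sigma,\Dm^\sigma\in\{0,1\}^{E_\sigma\times S}$ have a single $1$ in each row, at the source and at the destination of the edge respectively. They refer to $\G$ unless another graph is named. We write $\one$ for an all-ones column.

Fix $d\ge1$. Let $\pos$ be the cone of nonnegative forms of degree $2d$, and $\sos$ its subcone of sums of squares. The letter $\K$ denotes either of them. Both are closed and stable under linear substitutions, and both contain $N(x)=\|x\|^{2d}$ in their interior. For $d=1$ they coincide.

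\begin{definition}[Ordering]
Let
\[
\gamma_\K(\G,\A)=\inf\{\gamma>0:\ \exists\,V_s\in\operatorname{int}\K\ \ \forall (s,s',\sigma)\in E,\ \ \gamma^{2d}V_s-V_{s'}\circ A_\sigma\in\K\}.
\]
We write $\G\le_\K\G'$ if $\gamma_\K(\G,\A)\ge\gamma_\K(\G',\A)$ for all real matrix sets $\A$ of all dimensions. We write $\G\le_\K^{\rm inv}\G'$ if this holds for all sets of invertible matrices.
\end{definition}

For $d=1$, the relation $\le_\K$ is the ordering of \cite{PAAJ}. We have $\gamma_\K(\G,\A)<1$ exactly when the system
\begin{equation}\label{eq:strict}
V_s\in\operatorname{int}\K\quad(s\in S),\qquad V_s-V_{s'}\circ A_\sigma\in\operatorname{int}\K\quad((s,s',\sigma)\in E)
\end{equation}
has a solution. If $\G$ is Path-Complete, $\|A_w\|$ then decays exponentially in $|w|$ \cite[Theorem 2.4]{AJPR}. By homogeneity, $\G\le_\K\G'$ means that solvability of \eqref{eq:strict} for $\G$ implies solvability for $\G'$.

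\section{Comparing graphs}\label{sec:comp}

\subsection{Main result}

Let $\Hc=(S_H,E_H)$ be a strongly connected component of $\G'=(S',E')$. We call it \emph{branching} if two closed paths of equal length at some node carry different words. This then happens at every node. If $\Hc$ is not branching, all infinite paths in $\Hc$ from a given node carry the same sequence. (Otherwise, extend two paths whose words disagree to closed paths $c,c'$, and compare $cc'$ with $c'c$.)

\begin{definition}[Forced words]
Let $v$ be a node of a branching component $\Hc$. The word $\alpha_v^+$ is the longest common prefix of the label sequences of the infinite paths in $\Hc$ starting at $v$. In the \emph{two-sided} case, $\alpha_v^-$ is the longest common suffix of the label sequences of the left-infinite paths in $\Hc$ ending at $v$. In the \emph{one-sided} case, $\alpha_v^-$ is the empty word. We set $a_v=|\alpha_v^-|$, $b_v=|\alpha_v^+|$ and $J_v=\{-a_v,\dots,b_v\}$.
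\end{definition}

Such common prefixes also serve to normalize transducers \cite{Mohri}. A breadth-first search on pairs of nodes computes the forced words and shows that $a_v,b_v<|S_H|^2$.

Let $e=(u,v,w)$, where $w$ labels a path from $u$ to $v$ in $\Hc$. An edge is the case $|w|=1$. Put
\[
\omega_e=\alpha_u^-\,w\,\alpha_v^+,\qquad J_e=\{-a_u,\dots,|w|+b_v\}.
\]
We write $\omega_e$ along the \emph{positions} $J_e$, with the letter $\omega_{e,t}$ between $t$ and $t+1$. Since $\alpha_u^+$ is a prefix of $w\alpha_v^+$ and $\alpha_v^-$ is a suffix of $\alpha_u^-w$, the word $\omega_e$ spells $\alpha_u^-\alpha_u^+$ on $J_u$ and $\alpha_v^-\alpha_v^+$ on $J_v+|w|$.

\begin{definition}[Comparison program]
The unknowns are row vectors $C_{v,t}\in\R^S$ for $v\in S_H$ and $t\in J_v$, and \emph{nonnegative} row vectors $K_{e,t}$ indexed by $E_{\omega_{e,t}}$, for $e\in E_H$ and $t,t+1\in J_e$. Terms with an index out of range are zero. The constraints are
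\begin{align}
C_{u,t}-C_{v,t-|w|}&=K_{e,t}\Sm^{\omega_{e,t}}-K_{e,t-1}\Dm^{\omega_{e,t-1}} &&(e=(u,v,w)\in E_H,\ t\in J_e),\label{eq:lp1}\\
\textstyle\sum_t C_{v,t}\one&=1&&(v\in S_H).\label{eq:lp2}
\end{align}
The program is called one-sided or two-sided according to the forced words used.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\G,\G'$ be Path-Complete, let $d\ge2$, and let $\K$ be $\sos$ or $\pos$.
\begin{itemize}
\item[a)] $\G\le_\K\G'$ if and only if the one-sided program is feasible for every branching component of $\G'$.
\item[b)] $\G\le^{\rm inv}_\K\G'$ if and only if the two-sided program is feasible for every branching component of $\G'$.
\end{itemize}
The ``if'' statements also hold for $d=1$.
\end{theorem}

Both programs have polynomial size and involve neither $d$ nor $\K$. This gives the following.

\begin{corollary}
For $d\geq2$, both orderings are decidable in polynomial time and are independent of $d$ and $\K$. A comparison that holds in one degree $2d\ge4$ holds in every even degree, including two.
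\end{corollary}

The program of \cite[Theorem IV.4]{PAAJ} asks for nonnegative matrices $C,K_\sigma$ with
\begin{equation}\label{eq:old}
C\one\ge\one,\qquad \Sm^\sigma(\G')C\ge K_\sigma\Sm^\sigma,\qquad \Dm^\sigma(\G')C\le K_\sigma\Dm^\sigma .
\end{equation}
It implies $\G\le_\K\G'$ in every degree, by taking $CV$ as the functions on $\G'$. So whenever \eqref{eq:old} is feasible, so is our one-sided program. For many graphs, \eqref{eq:old} turns out to be exact.

\begin{corollary}
Let $d\ge2$. If $\G'$ is strongly connected and each of its nodes has outgoing edges with at least two different labels, then $\G\le_\K\G'$ if and only if \eqref{eq:old} is feasible.
\end{corollary}
\begin{proof}
The one-sided forced words are empty. Hence \eqref{eq:lp1} reads $C_{u,0}=K_{e,0}\Sm^\sigma$ and $C_{v,0}=K_{e,0}\Dm^\sigma$, which together with \eqref{eq:lp2} gives \eqref{eq:old}.
\end{proof}

\begin{example}\label{ex:db}
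On the nodes $\{1,2\}$, let $\mathcal B$ have the edges $(i,j,j)$ and let $\mathcal B^\top$ have the edges $(i,j,i)$, for all $i,j$. These graphs are compared in \cite{AJPR,JJ}.

For $(\G,\G')=(\mathcal B,\mathcal B^\top)$, the last inequality in \eqref{eq:old} forces $C=0$, so \eqref{eq:old} is infeasible. The one-sided program is feasible, with a solution corresponding to the functions $V_i\circ A_i$.

For $(\G,\G')=(\mathcal B^\top,\mathcal B)$, the two-sided program is feasible, with a solution corresponding to $V_i\circ A_i^{-1}$. The one-sided program is infeasible, as $C_{i,0}$ would be supported both on $\{1\}$ and on $\{2\}$. For $d\ge2$, the two orderings therefore differ.

For $d=1$, however, $\mathcal B^\top\le_\K\mathcal B$ does hold. Suppose that $Q_i\succ0$ and $A_i^\top Q_jA_i\prec Q_i$ for all $i,j$. Equivalently, $A_iQ_i^{-1}A_i^\top\prec Q_j^{-1}$. For small $\epsilon>0$, the matrices $R_i=(A_iQ_i^{-1}A_i^\top+\epsilon I)^{-1}$ then satisfy $A_j^\top R_jA_j\preceq Q_j\prec R_i$. So the range $d\ge2$ in Theorem \ref{thm:main}a) is sharp.
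\end{example}

\subsection{From linear inequalities to Lyapunov functions}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
Let the column $V=(V_s)$ solve \eqref{eq:strict} for $\G$. After scaling, $V_s-V_{s'}\circ A_\sigma\in N+\K$ on every edge. Fix a branching component $\Hc$ and a solution of its program.

For $t\geq0$, let $P_{v,t}$ be the product of the matrices along the first $t$ letters of $\alpha_v^+$. For $t<0$, let it be the inverse of the product along the last $-t$ letters of $\alpha_v^-$. Inverses occur only in the two-sided case. For $e=(u,v,\sigma)$, define $P_{e,t}$ on $J_e$ by $P_{e,0}=I$ and $P_{e,t+1}=A_{\omega_{e,t}}P_{e,t}$. Then $P_{e,t}=P_{u,t}$ on $J_u$, and $P_{e,t}=P_{v,t-1}A_\sigma$ on $J_v+1$.

Let $\kappa_v(t)=\sum_{t'\le t}C_{v,t'}\one$. Let $\chi(t)=1$ for $t\ge0$ and $\chi(t)=0$ otherwise. By \eqref{eq:lp2}, $\chi-\kappa_v$ vanishes outside $J_v$. Set
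\begin{equation}\label{eq:U}
U_v=\sum_{t\in J_v}\big[C_{v,t}V+(\chi(t)-\kappa_v(t))N\big]\circ P_{v,t}.
\end{equation}
Summing \eqref{eq:lp1} gives $\kappa_u(t)-\kappa_v(t-1)=K_{e,t}\one$. With \eqref{eq:lp1} itself, this yields
\[
U_u-U_v\circ A_\sigma=N+\sum_tK_{e,t}\big[\Sm^{\omega_{e,t}}V-\Dm^{\omega_{e,t}}V\circ A_{\omega_{e,t}}-N\one\big]\circ P_{e,t}\ \in\ N+\K .
\]
Telescope this along an infinite path of $\Hc$. Since $A_w\to0$ and $\K$ is closed, we get $U_u\in N+\K$. Thus $U$ solves \eqref{eq:strict} on $\Hc$.

On a non-branching component that has an edge, take $U_v=\sum_wN\circ A_w$, where $w$ runs over the prefixes of the unique label sequence from $v$. On a component without edges, take $U_v=N$. Finally, multiply the solutions on the components by large enough constants, in reverse topological order. The edges between components are then satisfied too.
\end{proof}

\section{Constructing a separating system}\label{sec:nec}

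From now on $d\ge2$, and $\Hc$ is a branching component whose program is infeasible. We treat the one-sided and two-sided cases together. Necessity in Theorem \ref{thm:main} follows from the next statement, because $\sos\subseteq\pos$ and $\Hc$ is a subgraph of $\G'$.

\begin{proposition}\label{prop:sep}
There is a matrix set $\A$ with $\gamma_\sos(\G,\A)<1\le\gamma_\pos(\Hc,\A)$. In the two-sided case, the matrices can be chosen invertible.
\end{proposition}

The matrices will shift basis vectors along labeled trees. Building matrices from labeled paths is familiar in this area \cite{JAPR,PJ19}. The difficulty here is to control arbitrary forms of a fixed degree. We do so by trapping any solution on $\Hc$ between two forms that differ by a product of linear factors. This forces a linear relation among its values, which a small gain then contradicts. On $\G$, the dual certificate of the infeasible program absorbs that gain.

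\subsection{The dual certificate}

Fix a node $v_0$ of $\Hc$ and a closed path at $v_0$ whose word $w_*$ satisfies $|w_*|>a_{v_0}+b_{v_0}$. Let $\bar E$ be $E_H$ together with the extra edge $e_*=(v_0,v_0,w_*)$. Let ${\rm out}(v)$ and ${\rm in}(v)$ be the edges of $\bar E$ leaving and entering $v$, and let $w_e$ be the word of $e$. By strong connectivity there is a circulation with integer values $n_e\ge1$ on $\bar E$.

\begin{lemma}\label{lem:dual}
There are numbers $\phi_s(e,t)>0$, for $s\in S$, $e\in\bar E$ and $t\in J_e$, such that
\begin{align}
\sum_{e\in{\rm out}(v)}n_e\phi_s(e,t)&=\sum_{e\in{\rm in}(v)}n_e\phi_s(e,t+|w_e|)&&(s\in S,\ v\in S_H,\ t\in J_v),\label{eq:bal}\\
\phi_s(e,t)-\phi_{s'}(e,t+1)&\ge1&&(t,t+1\in J_e,\ (s,s',\omega_{e,t})\in E).\label{eq:gap}
\end{align}
\end{lemma}
\begin{proof}
Constants satisfy \eqref{eq:bal}, and we may rescale. So it suffices to solve \eqref{eq:bal} with the differences in \eqref{eq:gap} positive.

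Suppose this is impossible. Motzkin's transposition theorem gives multipliers $C_{v,t}$ for the equalities, and $n_eK_{e,t}\geq0$, not all zero, for the inequalities. They satisfy \eqref{eq:lp1} for all $e\in\bar E$. Summing \eqref{eq:lp1} over $t$ shows that $m=\sum_tC_{v,t}\one$ does not depend on $v$. Put $\bar t_v=\sum_t t\,C_{v,t}\one$. Multiplying \eqref{eq:lp1} by $t$ and summing gives
\[
\sum_tK_{e,t}\one=|w_e|\,m+\bar t_v-\bar t_u\qquad\text{for }e=(u,v,w_e).
\]
Now sum over $e$ with the weights $n_e$. The terms $\bar t$ cancel, so $m>0$. Dividing by $m$ solves \eqref{eq:lp1}--\eqref{eq:lp2}, a contradiction.
\end{proof}

\subsection{Hubs and a rigidity lemma}

Over each node $v$ we place two \emph{hubs} $(v,1)$ and $(v,2)$. They receive \emph{exit letters} $\sigma^+_{(v,1)}<\sigma^+_{(v,2)}$, each of which follows $\alpha_v^+$ on some path from $v$. In the two-sided case they receive \emph{entry letters} $\sigma^-_{(v,1)}<\sigma^-_{(v,2)}$, each of which precedes $\alpha_v^-$ on some path to $v$. In the one-sided case, the entry letters are arbitrary labels of edges entering $v$.

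For each $e=(u,v,w)\in\bar E$, choose a hub $h_e$ over $u$ and a hub $h'_e$ over $v$ such that:
\begin{itemize}
\item[(H1)] $\sigma^+_{h_e}$ differs from the letter following position $b_u$ in $\omega_e\sigma^+_{h'_e}$;
\item[(H2)] in the two-sided case, $\sigma^-_{h'_e}$ differs from the letter preceding position $|w|-a_v$ in $\sigma^-_{h_e}\omega_e$.
\end{itemize}
Such a choice exists. In the $2\times2$ table of choices, (H1) excludes either at most one row, or the cells with equal exit letters. Likewise (H2) excludes either at most one column, or the cells with equal entry letters. A set of cells with equal letters meets each row and each column at most once. It is not the antidiagonal, because the letters are ordered. So some cell remains.

A \emph{link} is a pair $z=(e,\xi)$, where $e=(u,v,w)\in\bar E$ and $\xi$ is a vector of signs indexed by $J_e\times(S\sqcup E)$. It carries the numbers
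\[
\lambda_s(z,t)=\xi_{t,s}\sqrt{\phi_s(e,t)},\qquad
\mu_f(z,t)=\xi_{t,f}\sqrt{\phi_s(e,t)-\phi_{s'}(e,t+1)} .
\]
The second formula applies when $t+1\in J_e$ and $f=(s,s',\omega_{e,t})$. Otherwise $\mu_f(z,t)=0$. The link is \emph{attached} to $h_e$ with offset $0$, and to $h'_e$ with offset $|w|$.

For each link we also create a \emph{bridge}. It has positions $J_u$, carries the same numbers as the link at these positions, and is attached with offset $0$ to both hubs over $u$. Links and bridges are called \emph{strands}.

An attachment $\pi$ of a strand $z$, with offset $\tau$, to a hub over $v$ defines a nonzero vector $q_\pi\in\R^{m_v}$. Its coordinates are $\lambda_s(z,\tau+t)$ for $s\in S$, $t\in J_v$, and $\mu_f(z,\tau+t)$ for $f\in E$, $t,t+1\in J_v$.

Write $\pi(e,\xi)$ and $\pi'(e,\xi)$ for the attachments of the link $(e,\xi)$ to $h_e$ and $h_e'$, and $\E$ for the average over $\xi$. Averaging makes the matrices $q_\pi q_\pi^\top$ diagonal. Hence \eqref{eq:bal}, at $t$ and at $t+1$, gives
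\begin{equation}\label{eq:qq}
\sum_{e\in{\rm out}(v)}n_e\,\E\,q_{\pi(e,\xi)}q_{\pi(e,\xi)}^\top=\sum_{e\in{\rm in}(v)}n_e\,\E\,q_{\pi'(e,\xi)}q_{\pi'(e,\xi)}^\top .
\end{equation}

For a hub $h$ over $v$, let $F_h$ be a Euclidean space with the following orthonormal basis: a vector $p$, the standard basis of $\R^{m_v}$, and one vector $z_\pi$ for each attachment $\pi$ to $h$. Put $Z_\pi=\operatorname{span}(z_\pi,p,q_\pi)$.

We use three kinds of linear forms on $F_h$. The form $\nu$ equals $1$ on $p$ and on each $z_\pi$, and vanishes on $\R^{m_v}$. The forms $\lambda_{s,t}$ and $\mu_{f,t}$ are the corresponding coordinates on $\R^{m_v}$. They vanish on $p$, and take the same value on $z_\pi$ as on $q_\pi$. Thus, at the point $x_1z_\pi+x_2p+x_3q_\pi$,
\begin{equation}\label{eq:onZ}
\nu=x_1+x_2,\qquad \lambda_{s,t}=(x_1+x_3)\lambda_s(z,\tau+t),\qquad \mu_{f,t}=(x_1+x_3)\mu_f(z,\tau+t).
\end{equation}
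Finally, let $\Psi=\nu^{2d-2}\sum_s\lambda_{s,-a_v}^2$ on $F_h$.

\begin{lemma}[Rigidity]\label{lem:rigid}
There are $\delta>0$ and finite sets $X_h\subset\bigcup_\pi Z_\pi$ of unit vectors, containing all the $z_\pi$, with the following property. Let $R_h$ be forms of degree $2d$ on the spaces $F_h$. Suppose that they take equal values at the two vectors $z_\pi$ of each bridge, and that $0\le R_h\le\Psi+\delta$ on $X_h$. Then, for every node $v$,
\[
\Delta_v:=\sum_{e\in{\rm out}(v)}n_e\,\E R_{h_e}(z_{\pi(e,\xi)})-\sum_{e\in{\rm in}(v)}n_e\,\E R_{h'_e}(z_{\pi'(e,\xi)})
\quad\text{satisfies}\quad|\Delta_v|\le\frac1{4|S_H|}.
\]
\end{lemma}
\begin{proof}
First suppose that $0\le R_h\le\Psi$ on the whole of each $Z_\pi$. By \eqref{eq:onZ}, $\Psi$ is a multiple of $(x_1+x_2)^{2d-2}(x_1+x_3)^2$ on $Z_\pi$. The bound forces $R_h$ to be divisible by this product. As the degrees agree,
\[
R_h(x_1z_\pi+x_2p+x_3q_\pi)=R_h(z_\pi)\,(x_1+x_2)^{2d-2}(x_1+x_3)^2 .
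\]
Let $\beta_h(q)$ be the coefficient of $x_2^{2d-2}x_3^2$ in $R_h(x_2p+x_3q)$. This is a quadratic form in $q\in\R^{m_v}$. Setting $x_1=0$ above gives $R_h(z_\pi)=\beta_h(q_\pi)$.

The bridges show that $\beta_{(v,1)}$ and $\beta_{(v,2)}$ agree at every $q_{\pi(e,\xi)}$ with $e\in{\rm out}(v)$. Take $h'_e=(v,1)$ or $(v,2)$ as chosen above for $e\in{\rm in}(v)$. To compare the two quadratic forms on the incoming vectors as well, we include among the bridges a second one for each link $(e,\xi)$, $e=(u,v,w)$. It has positions $J_v$, carries at position $t$ the numbers of the link at position $t+|w|$, and is attached with offset $0$ to both hubs over $v$. \emph{These bridges are part of the construction from here on.} Then $\beta_{(v,1)}$ and $\beta_{(v,2)}$ agree at all the vectors in \eqref{eq:qq}, and $\Delta_v=0$ follows from \eqref{eq:qq}.

Now take increasing finite sets $X_h^k$ whose union is dense in the unit sphere of each $Z_\pi$. Let $X_h^1$ contain the $z_\pi$, and enough points to determine a form of degree $2d$ on each $Z_\pi$. Suppose that the conclusion fails for $X_h^k$ and $\delta=1/k$, for every $k$. The restrictions of the offending forms to $\bigcup_\pi Z_\pi$ are bounded in a finite-dimensional space. A limit point satisfies $0\le R_h\le\Psi$ on each $Z_\pi$ and has $\Delta_v\ne0$ for some $v$. This contradicts the first part.
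\end{proof}

\subsection{The matrices}

Let $X$ be the disjoint union of the sets $X_h$. Since $\Hc$ is branching, we can choose distinct nonempty words $c_\zeta$, $\zeta\in X$, of equal length, all labeling closed paths at $v_0$.

For a word $w$ and a set $Y\subseteq X$, let $T(w,Y)$ be the following directed labeled tree. It consists of a path labeled $w$, preceded by the tree of suffixes of the words $c_\zeta$, $\zeta\in Y$, and followed by the tree of their prefixes. It has one source and one sink for each $\zeta\in Y$. The path from the source $\zeta$ to the sink $\zeta'$ is labeled $c_\zeta wc_{\zeta'}$. No vertex has two outgoing arcs, or two incoming arcs, with the same label.

For a hub $h$ over $v$, let $w_h^-$ label a path from $v_0$ to $v$ and end with $\sigma_h^-\alpha_v^-$. Let $w_h^+$ label a path from $v$ to $v_0$ and begin with $\alpha_v^+\sigma_h^+$. Put $T_h=T(w_h^-w_h^+,X_h)$. The vertex between $w_h^-$ and $w_h^+$ has position $0$, and the vertices at positions $J_v$ form the \emph{spine}. The vertices before the spine are \emph{entry} vertices, and those after it are \emph{exit} vertices.

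Put also $T_o=T(\theta,X)$, where $\theta$ labels a closed path at $v_0$ and will be chosen in Lemma \ref{lem:Z}. Let $o$ be the first vertex of the path $\theta$ in $T_o$.

Take the disjoint union of the following trees.
\begin{itemize}
\item For each hub $h$ over $v$: one copy of $T_h$ for $p$, and one for each basis vector of $\R^{m_v}$.
\item For each strand $z$: a path with one vertex $[z,t]$ for each position $t$ of $z$. It is labeled by $\omega_e$ for a link over $e$, and by $\alpha_v^-\alpha_v^+$ for a bridge between the hubs over $v$. For each of the two attachments, to a hub $h$ over a node $v$ with offset $\tau$, glue a copy of $T_h$ to this path by identifying its spine with the positions $J_v+\tau$.
\item The tree $T_o$.
\end{itemize}
The vertices, except for the sources and sinks of $T_o$, form an orthonormal basis of the state space $\R^n$. Each basis vector of $F_h$ has its own copy of $T_h$. So each vertex $k$ of $T_h$ defines an isometric embedding $\iota_{h,k}:F_h\to\R^n$.

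For $\zeta\in X_h$, we identify the \emph{sink} $\zeta$ of $T_o$ with the vector $\iota_{h,k}\zeta$, where $k$ is the \emph{source} $\zeta$ of $T_h$. We identify the \emph{source} $\zeta$ of $T_o$ with $\iota_{h,k}\zeta$, where $k$ is the \emph{sink} $\zeta$ of $T_h$.

Every arc now has a tail $y$ and a head $y^+$ that are unit vectors. The tails of the arcs with a given label are orthonormal, by (H1) and because the two hubs of a bridge have different exit letters. In the two-sided case the heads are orthonormal too, by (H2) and the choice of entry letters. For small $\eta\ge0$, define
\[
A^\eta_\sigma=\sum_{\text{arcs labeled }\sigma}g\;y^+y^\top ,
\]
where the weight $g$ equals $1$ with two exceptions.
\begin{itemize}
\item The \emph{gain arcs} go from $[z,b_{v_0}]$ to $[z,b_{v_0}+1]$, where $z$ is a link over $e_*$. They have $g^2=1+\eta$. Since $|w_*|>a_{v_0}+b_{v_0}$, they belong to no copy of a tree $T_h$.
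\item The \emph{loss arc} of $\zeta\in X$ is the arc entering the sink $\zeta$ of $T_o$. It has $g^2=1-\eta(\Psi(\zeta)+\delta)$.
\end{itemize}

Let $\Pi_\sigma$ be the orthogonal projection onto the span of the tails of the arcs labeled $\sigma$. Let $Z$ be the union of all the subspaces $\iota_{h,k}Z_\pi$ and of the lines spanned by the vertices of the strand trees and of $T_o$.

\begin{lemma}\label{lem:Z}
\begin{itemize}
\item[a)] Let $x\in Z$. Either $\Pi_\sigma x$ lies in a subspace $\iota_{h,k}Z_\pi$ for which $k$ has an outgoing arc labeled $\sigma$ in $T_h$, or it is a multiple of the tail of one arc labeled $\sigma$ in a strand tree or in $T_o$. In particular, $\Pi_\sigma Z\subseteq Z$ and $A_\sigma^\eta Z\subseteq Z$.
\item[b)] For a suitable $\theta$ there is an $L$ such that $A^\eta_w\R^n\subseteq Z$ whenever $|w|=L$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Let $x\in\iota_{h,k}Z_\pi$. If $k$ has an arc labeled $\sigma$ to a vertex $k'$ of $T_h$, then $\Pi_\sigma x=x$ and $A_\sigma^\eta\iota_{h,k}=\iota_{h,k'}$. If $k$ is a sink of $T_h$, the only tail not orthogonal to $\iota_{h,k}F_h$ is one source of $T_o$. In the remaining case, $\iota_{h,k}p$ and $\iota_{h,k}q_\pi$ are orthogonal to all tails labeled $\sigma$, while $\iota_{h,k}z_\pi$ is either such a tail or orthogonal to all of them. The other points of $Z$ are multiples of basis vectors, to which the same alternative applies.

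b) Let $c\neq c'$ be words of the same length $\ell$ that label closed paths at $v_0$, and take $\theta=c^rc'$. Consider paths in the labeled graph of nonzero entries of the matrices. Every cycle of this graph traverses $\theta$. Outside $\theta$, a path makes at most $L_0$ consecutive steps, where $L_0$ does not depend on $r$. Choose $r$ with $(r-1)\ell>L_0+2\ell$.

Call a time $t$ a \emph{break} of a word $w$ if $w_t\ne w_{t-\ell}$. Let $j$ be the first break of $\theta$, so that $r\ell<j\le(r+1)\ell$. A path labeled $w$ meets a break whenever it reads letter $j$ of $\theta$. It meets none while reading letters $\ell+1,\dots,j-1$. After a bounded initial time, every other break therefore comes at most $L_0+2\ell$ steps after a reading of letter $j$.

Consequently, after that initial time, the path reads letter $j$ of $\theta$ at time $t$ if and only if $t$ is a break and none of the preceding $L_0+2\ell$ times is. This condition depends only on $w$. So, for long $w$, all paths labeled $w$ pass through the same vertex of $T_o$ at the same time. By a), the image of $A_w^\eta$ lies in $Z$.
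\end{proof}

\subsection{The component $\Hc$ fails}

\begin{lemma}\label{lem:low}
For all small $\eta>0$, we have $\gamma_\pos(\Hc,\A)\ge1$ for any matrices $A_\sigma$ that agree with $A^\eta_\sigma$ on the range of $\Pi_\sigma$.
\end{lemma}
\begin{proof}
Suppose that positive definite forms $U_v$ satisfy $U_v\circ A_\sigma\le U_u$ on the edges of $\Hc$. Normalize them by $U_{v_0}(o)=1$. Identify each $F_h$ with its copy at position $0$. All trajectories below follow arcs of the trees, so they involve $A_\sigma$ only on the range of $\Pi_\sigma$.

Let $\zeta\in X_h$, with $h$ over $v$. The word $w_h^+c_\zeta c_\zeta$ labels a path from $v$ to $v_0$, and it sends $\zeta$ to $o$. The word $\theta c_\zeta c_\zeta w_h^-$ labels a path from $v_0$ to $v$, and it sends $o$ to $(1-\eta(\Psi(\zeta)+\delta))^{1/2}\zeta$. For small $\eta$ this gives
\begin{equation}\label{eq:sand}
1\le U_v(\zeta)\le\big(1-\eta(\Psi(\zeta)+\delta)\big)^{-d}\le1+2d\eta(\Psi(\zeta)+\delta).
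\end{equation}
The two vectors $z_\pi$ of a bridge are the same point of $\R^n$. Hence Lemma \ref{lem:rigid} applies to the restrictions $R_h$ of $(U_v-N)/(2d\eta)$, and
\[
\frac14\ \ge\ \sum_v\Delta_v=\frac1{2d\eta}\sum_{e=(u,v,w)\in\bar E}n_e\,\E\big(U_u([z,0])-U_v([z,|w|])\big),\qquad z=(e,\xi).
\]
For $e\ne e_*$ we have $A_w[z,0]=[z,|w|]$, so the corresponding term is nonnegative. For $e=e_*$ we have $A_w[z,0]=\sqrt{1+\eta}\,[z,|w|]$, and $U_{v_0}([z,|w|])\ge1$ by \eqref{eq:sand}. That difference is therefore at least $(1+\eta)^d-1\ge d\eta$. The right side is at least $1/2$, a contradiction.
\end{proof}

\subsection{The graph $\G$ succeeds}

We argue through the dual of the sum-of-squares program, which was studied in \cite{LPJ}.

\begin{lemma}\label{lem:up}
For all small $\eta>0$, we have $\gamma_\sos(\G,\A^\eta)<1$.
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:strict} has no solution for a sequence $\eta\to0$. Separate the subspace of tuples $(V_s,\,V_s-V_{s'}\circ A^\eta_\sigma)$ from the interior of the product cone. This gives linear functionals $\Lambda^\eta_f$, $f\in E$, on forms of degree $2d$, which are nonnegative on $\sos$, not all zero, and satisfy
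\begin{equation}\label{eq:flow}
\sum_{f=(s,s',\sigma)\in E}\Lambda^\eta_f(W_s-W_{s'}\circ A^\eta_\sigma)\le0\qquad\text{for all families }W_s\in\sos .
\end{equation}
Normalize them by $\sum_f\Lambda_f^\eta(N)=1$. As $N$ is interior to $\sos$, a subsequence converges to functionals $\Lambda_f$. These satisfy the normalization, and \eqref{eq:flow} with $\eta=0$. Throughout, $\sigma$ denotes the label of $f$.

Call a form $Q$ of degree $k\le d$ \emph{null} for a functional $\Lambda$ if $\Lambda(QR)=0$ for all forms $R$ of degree $2d-k$. For $\Lambda$ nonnegative on squares, the Cauchy--Schwarz inequality shows that $Q$ is null as soon as $\Lambda(Q^2\|x\|^{2d-2k})=0$.

\emph{Step 1: quadratic forms vanishing on $Z$ are null.} Take all $W_s$ equal to some $W\in\sos$ in \eqref{eq:flow}, and iterate. For every $k$,
\begin{equation}\label{eq:iter}
\sum_f\Lambda^\eta_f(W)\le\sum_f\Lambda^\eta_f\Big(\sum_{|w|=k}W\circ A_w^\eta\Big).
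\end{equation}
Let $Q$ be a quadratic form vanishing on $Z$, and take $W=Q^2\|x\|^{2d-4}$. \emph{This is where $d\ge2$ is needed.} For $k=L$ the right side is zero, by Lemma \ref{lem:Z}b). So $Q$ is null for every $\Lambda_f^\eta$ and every $\Lambda_f$.

\emph{Step 2: the gains cover the losses.} Let $G_\sigma=\sum(y^\top x)^2$, summed over the gain arcs labeled $\sigma$. Let $B_\sigma=\sum(\Psi(\zeta)+\delta)(y^\top x)^2$, summed over the loss arcs labeled $\sigma$. By Lemma \ref{lem:Z}a),
\[
\|A_\sigma^\eta x\|^2=\|\Pi_\sigma x\|^2+\eta(G_\sigma-B_\sigma)\qquad\text{on }Z.
\]
Take $W_s=N$ in \eqref{eq:flow} and use Step 1. We obtain
\[
\sum_f\Lambda^\eta_f(N-N\circ\Pi_\sigma)\le d\eta\sum_f\Lambda^\eta_f\big((G_\sigma-B_\sigma)\|\Pi_\sigma x\|^{2d-2}\big)+O(\eta^2).
\]
The form $N-N\circ\Pi_\sigma$ is $\|x-\Pi_\sigma x\|^2\|x\|^{2d-2}$ plus a sum of squares. Letting $\eta\to0$, before and after dividing by $\eta$, gives two conclusions. The entries of $x-\Pi_\sigma x$ are null for $\Lambda_f$, and
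\begin{equation}\label{eq:first}
\sum_f\Lambda_f\big((G_\sigma-B_\sigma)\|\Pi_\sigma x\|^{2d-2}\big)\ge0 .
\end{equation}
It follows that every quadratic form $Q$ vanishing on $\Pi_\sigma Z$ is null for $\Lambda_f$. Indeed, $Q\circ\Pi_\sigma$ vanishes on $Z$, and $Q-Q\circ\Pi_\sigma$ is a combination of multiples of the entries of $x-\Pi_\sigma x$.

Call \emph{core} the vertices $[z,t]$ and the vertices on the copies of the spines. Partition the arcs labeled $\sigma$ into classes. Each gain arc and each loss arc is a class by itself. The other arcs form four classes:
\begin{itemize}
\item[(i)] arcs from an entry vertex to an entry vertex;
\item[(ii)] arcs from an entry vertex to the core;
\item[(iii)] arcs within the core;
\item[(iv)] all remaining arcs, whose heads are exit vertices or inner vertices of $T_o$.
\end{itemize}
For a class $\Gamma$, let $\Pi_\Gamma$ be the orthogonal projection onto the span of its tails. By Lemma \ref{lem:Z}a), each point of $\Pi_\sigma Z$ lies in the range of a single $\Pi_\Gamma$. So products of coordinates from different classes are null, and
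\begin{equation}\label{eq:split}
\Lambda_f(W)=\sum_\Gamma\Lambda_f(W\circ\Pi_\Gamma)\qquad\text{for every form $W$ of degree $2d$.}
\end{equation}
Moreover, $Q\circ\Pi_\Gamma$ is null for every quadratic form $Q$ vanishing on $Z_\Gamma=\Pi_\sigma Z\cap\operatorname{range}\Pi_\Gamma$.

Define the \emph{mass} of an arc with tail $y$ and label $\sigma$ to be $\sum_{f\in E_\sigma}\Lambda_f((y^\top x)^{2d})$. Let $\mathsf g$ be the total mass of the gain arcs, and $\mathsf b_\zeta\geq0$ the mass of the loss arc of $\zeta$. By \eqref{eq:split}, inequality \eqref{eq:first} becomes
\begin{equation}\label{eq:g1}
\mathsf g\ge\sum_\zeta(\Psi(\zeta)+\delta)\,\mathsf b_\zeta .
\end{equation}

\emph{Step 3: the certificate bounds the gains.} We define linear forms $\nu,\lambda_s,\tilde\lambda_s,\mu_f$ on $\R^n$.
\begin{itemize}
\item On $[z,t]$, put $\nu=1$, $\lambda_s=\lambda_s(z,t)$ and $\mu_f=\mu_f(z,t)$.
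\item On the copy of $F_h$ at position $t$ of the spine, let $\nu$ be as on $F_h$, put $\lambda_s=\lambda_{s,t}$, and put $\mu_f=\mu_{f,t}$ if $t$ is not the last position.
\item On the copy of $F_h$ at an entry vertex, with $h$ over $v$, let $\nu$ be as on $F_h$ and put $\tilde\lambda_s=\lambda_{s,-a_v}$.
\end{itemize}
The first two rules agree where both apply. All unspecified values on basis vectors are zero. Put
\[
Q_s=\lambda_s^2+\sum_{r\in S}\tilde\lambda_r^2,\qquad \Phi_s=\nu^{2d-2}Q_s\in\sos .
\]
Fix $f=(s,s',\sigma)$ and let $W=\Phi_s-\Phi_{s'}\circ A_\sigma^0$. We evaluate \eqref{eq:split} class by class.

For the classes (i), (ii) and (iii), we have $\nu\circ A^0_\sigma=\nu$ on the range of $\Pi_\Gamma$. On $Z_\Gamma$, the quadratic form $Q_s-Q_{s'}\circ A_\sigma^0$ equals
\[
0,\qquad \sum_{r\ne s'}\tilde\lambda_r^2,\qquad \mu_f^2,
\]
respectively. The last case uses \eqref{eq:onZ} and the identity $\lambda_s(z,t)^2-\lambda_{s'}(z,t+1)^2=\mu_f(z,t)^2$. So $W\circ\Pi_\Gamma$ is a sum of squares plus a multiple of a null quadratic form. These three classes contribute nonnegatively.

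For class (iv), $\Phi_{s'}\circ A^0_\sigma\circ\Pi_\Gamma=0$, so the contribution is again nonnegative.

For a gain arc with tail $y$, we have $W(y)\ge1$ by \eqref{eq:gap}. For the loss arc of $\zeta$, we have $W(y)=-\Psi(\zeta)$.

Hence \eqref{eq:flow}, with $\eta=0$ and $W_s=\Phi_s$, gives
\[
\mathsf g\le\sum_\zeta\Psi(\zeta)\,\mathsf b_\zeta .
\]
Comparing with \eqref{eq:g1}, we find that every $\mathsf b_\zeta$ is zero.

\emph{Step 4: conclusion.} Let $y$ be the tail of a loss arc labeled $\sigma$, and let $f\in E_\sigma$. By \eqref{eq:split},
\[
\Lambda_f\big((y^\top x)^2\|x\|^{2d-2}\big)=\Lambda_f\big((y^\top x)^{2d}\big)=0,
\]
so $y^\top x$ is null for $\Lambda_f$. Therefore \eqref{eq:flow} and \eqref{eq:iter} still hold for the $\Lambda_f$ after the loss arcs are deleted from the matrices $A_\sigma^0$. The graph of nonzero entries is then acyclic, so all long products vanish. With $W=N$, \eqref{eq:iter} gives $\sum_f\Lambda_f(N)\le0$. This contradicts the normalization.
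\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sep}]
For small $\eta>0$, Lemmas \ref{lem:low} and \ref{lem:up} show that $\A^\eta$ satisfies the required inequalities.

In the two-sided case, the tails and the heads of the arcs labeled $\sigma$ are two orthonormal families of the same size. Add to $A_\sigma^\eta$ a map that vanishes on the tails and equals $\epsilon$ times an isometry from $\ker\Pi_\sigma$ onto the orthogonal complement of the heads. The resulting matrices are invertible, and Lemma \ref{lem:low} still applies to them. For small $\epsilon>0$, the solution of \eqref{eq:strict} given by Lemma \ref{lem:up} remains a solution. This completes the proof of the proposition and of Theorem \ref{thm:main}.
\end{proof}

\section{Discussion and extensions}\label{sec:disc}

The scheme proposed in \cite[Section IV-B]{PAAJ} builds each function on $\G'$ as a positive combination of terms $V_s\circ P$, where $P$ is a product of matrices and their inverses. It verifies the inequalities of $\G'$ by adding inequalities of $\G$ after changes of variables. Each bound on the length of $P$ gives a different sufficient test.

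Such a proof never uses the degree of the functions. It therefore establishes $\G\le_\K^{\rm inv}\G'$ for quartic forms as well. By Theorem \ref{thm:main}b), the two-sided program is then feasible, however long the products were. Formula \eqref{eq:U} in turn proves the comparison, also for quadratic forms, using only products of length less than $|S'|^2$. Its coefficients may have either sign. Thus one program of polynomial size detects everything that the scheme can prove at any depth, which answers Q2.

The proofs also apply to any template of forms of degree $2d\geq4$ that lies between $\sos$ and $\pos$, provided that it is a closed convex cone in each dimension and is stable under linear substitutions. Sufficiency uses only these closure properties. Proposition \ref{prop:sep} gives necessity for all such cones at once.

\section{Conclusions}

For sums of squares and for positive forms of any even degree at least four, the conservativeness of two Path-Complete criteria can be compared exactly, in polynomial time. The answer depends on whether singular matrices are allowed, but not on the degree. Degree two behaves differently, and our results give only a sufficient condition there. The separating systems we construct have large dimension, so they also leave open the ordering of graphs in a fixed state dimension.

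\end{document}
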